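\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{braket}
\usepackage{bm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\Dec}{\mathrm{Dec}}

\begin{document}
\title{High Rate Quantum Deletion Codes Decoded by a Permutation of Bit Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of Hagiwara's theorem that an explicit quantum code of length $(E+2)N$ and dimension $2^{E(N-2)}$ corrects a single deletion, so that code rates arbitrarily close to $1$ are achievable.
The proof consists of one lemma on bit sequences and one identity of vectors.
The decoder permutes the computational basis and discards qubits.
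No measurement is analyzed, and no theorem of classical or quantum coding theory is invoked.
Independent short proofs of Hagiwara's two general construction criteria are also included.
\end{abstract}

\section{Introduction}
The purpose of this paper is to simplify the proof that high rate quantum single deletion error-correcting codes exist.
We prove the main theorem of \cite{H22} for the code defined there and for all of its parameters.

Classical deletion codes go back to Levenshtein \cite{L66}.
In the quantum setting, Leahy, Touchette and Yao \cite{LTY19} used synchronization strings to turn insertions and deletions into corruptions and erasures.
Nakayama and Hagiwara found an eight-qubit single deletion code \cite{NH20a}, and then combinatorial conditions for codes of dimension two \cite{NH20b}.
Matsumoto and Hagiwara \cite{MH22} reduced deletions to erasures by enlarging the alphabet.

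Hagiwara \cite{H22} constructed qubit codes whose rates approach $1$.
His argument shows that a certain partition of a classical deletion code is homogeneous, that homogeneous partitions satisfy three combinatorial conditions, and that these conditions provide a measurement and recovery operators.
It passes through twelve lemmas and five intermediate theorems, whose proofs are omitted in \cite{H22}.
There are also general existence results, which do not concern this particular code.
The bound of Knill, Laflamme and Viola \cite{KLV00} for arbitrary noise rests on Tverberg's theorem.
Elimelech, Albert and Barg \cite{EAB26} obtain asymptotically good codes for linearly many deletions from a theory of partition codes.

The closest earlier proof, and the simplest that we know of, is in Hagiwara's later paper \cite{H23}, which also treats multiple deletions.
It has three stages.
A computation with density matrices shows that measuring marker qubits locates the damaged blocks.
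An algorithm then reassembles the received qubits into the output of an erasure channel.
Finally, the erasure-correctability of quantum Reed--Solomon codes is quoted, which relies on finite fields, the MDS property and the theory of CSS codes.
That construction assumes $N \le 2^E-1$, whereas $N \ge 2^E$ in \cite{H22}.
One could adapt it by substituting another erasure code, but the three stages would remain.

Here the three stages are replaced by a change of names for bit sequences.
We rewrite a received sequence as a pair: the message, and a record of the damaged block.
The record runs through the same values for every message, so the message splits off as a tensor factor.
This proves, with no quoted result, that the code of \cite{H22} corrects a deletion, and hence that every rate $R<1$ is exceeded (Theorem \ref{thm:main}).

The ingredients have the following origins.
The code is that of \cite{H22}.
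Without its markers it is a standard quantum code of distance two (cf.\ \cite{GBP97,R99}).
The way the markers reveal the damaged block is the classical, single deletion case of the observation behind the error locator of \cite{H23}.
Recovering a state by permuting basis vectors until it factors out is the method of Cleve, Gottesman and Lo \cite{CGL99} for quantum secret sharing, where the missing positions are known; such factorizations appear in general form in \cite{KL97}.
Our contribution is to write down one permutation that serves all deletion positions at once, which makes the reduction to erasures unnecessary.

Sections \ref{sec:pre} and \ref{sec:del} contain only definitions, and Section \ref{sec:main} contains the whole proof.
Section \ref{sec:general} is not needed for it; there we prove the two general criteria of \cite{H22}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation for Quantum States}
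Put $[n]:=\{1,\dots,n\}$.
The vectors $\ket{\bm{x}}$ with $\bm{x}\in\{0,1\}^n$ form the computational basis of the space of $n$ qubits.
A permutation $\pi$ of $\{0,1\}^n$ defines a unitary operator $\ket{\bm{x}}\mapsto\ket{\pi(\bm{x})}$.
For a non-empty set $X\subset\{0,1\}^n$, put
$$
\ket{X}:=\frac{1}{\sqrt{|X|}}\sum_{\bm{x}\in X}\ket{\bm{x}}.
$$
States are density matrices, and discarding qubits means taking the partial trace over them.

\subsection{Notation for Classical Deletions}
We write $x_i$ for the $i$th bit of $\bm{x}$, and $d_i(\bm{x})$ for $\bm{x}$ with this bit removed.
A set $C\subset\{0,1\}^n$ is a classical single deletion error-correcting code if $d_i(\bm{x})=d_j(\bm{x}')$ with $\bm{x},\bm{x}'\in C$ forces $\bm{x}=\bm{x}'$.
A $b$-run of $\bm{x}$ is a maximal interval of positions at which $\bm{x}$ has the bit $b$.

\section{Quantum Deletion Error}\label{sec:del}
We use the error model and the encoder of \cite{H22}.

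\begin{Definition}[Deletion Error, $D_i$]
For $i\in[n]$, the map $D_i$ discards the $i$th of $n$ qubits and keeps the others in order.
\end{Definition}

\begin{Definition}[Encoder, $\Enc_{\mathcal{X}}$]
Let $\mathcal{X}=\{X^{(m)}\}_{0\le m<M}$ be a family of disjoint non-empty subsets of $\{0,1\}^n$.
Put $\kappa:=\lceil\log_2M\rceil$, and identify $m$ with its $\kappa$-bit binary expression.
A message is a state $\sigma$ on the span of $\ket{0},\dots,\ket{M-1}$.
Define an isometry $V$ and the encoder by
$$
V\ket{m}:=\ket{X^{(m)}},\qquad \Enc_{\mathcal{X}}(\sigma):=V\sigma V^\dagger .
$$
The image of $V$ is the quantum code of $\mathcal{X}$.
It has length $n$, dimension $M$ and rate $(\log_2M)/n$.
\end{Definition}

\begin{Definition}[Error-Correctability]
The quantum code of $\mathcal{X}$ corrects a single deletion if one quantum channel $\Dec$ satisfies
$\Dec\circ D_i\circ\Enc_{\mathcal{X}}(\sigma)=\sigma$
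for all messages $\sigma$ and all $i\in[n]$.
\end{Definition}

\section{High Rate Codes}\label{sec:main}
Throughout this section, $E\ge1$ and $N\ge2$ are integers, and $G$ is an abelian group of order $2^E$ with $Nu=0$ for all $u\in G$.
Fix a bijection $\beta:G\to\{0,1\}^E$, and put $L:=E+2$ and $n:=LN$.
The setting of \cite[Section 6.2]{H22} is the case where $G=\mathbb{Z}_{2^E}$, $N$ is a multiple of $2^E$, and $\beta$ is the binary expression.
The choice $G=(\mathbb{Z}_2)^E$ allows every even $N$.

\subsection{Code Construction}

\begin{Definition}[Hagiwara's Family, $\mathcal{X}$]\label{def:X}
For $u\in G$ and $\bm{a}\in G^N$, define the bit sequences
$$
f(u):=1\,\beta(u)\,0,\qquad F(\bm{a}):=f(a_1)f(a_2)\cdots f(a_N).
$$
The group $S:=\{\bm{a}\in G^N\mid a_1+\dots+a_N=0\}$ has order $2^{E(N-1)}$ and contains the subgroup of the $2^E$ constant vectors.
Let $S_0,\dots,S_{M-1}$ be the cosets of this subgroup in $S$, so that $M=2^\kappa$ with $\kappa=E(N-2)$.
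Put $X^{(m)}:=F(S_m)$ and $\mathcal{X}:=\{X^{(m)}\}_{0\le m<M}$.
\end{Definition}

Since $S_m$ is a coset of the constant vectors, for all $m$ and all $k\in[N]$,
\begin{equation}\label{eq:coset}
\bm{a}\mapsto a_k\ \text{ is a bijection from $S_m$ to $G$.}
\end{equation}

\subsection{Decoder}
A deletion shortens one block of $F(\bm{a})$.
For $\bm{a}\in S$, $k\in[N]$ and $\bm{w}\in\{0,1\}^{L-1}$, we therefore consider
$$
y(\bm{a},k,\bm{w}):=f(a_1)\cdots f(a_{k-1})\;\bm{w}\;f(a_{k+1})\cdots f(a_N)\in\{0,1\}^{n-1}.
$$

\begin{Lemma}\label{lem:inj}
The sequence $y(\bm{a},k,\bm{w})$ determines $\bm{a}$, $k$ and $\bm{w}$.
\end{Lemma}
\begin{proof}
Let $1\le j<N$.
If $j<k$, the bit at position $jL$ is the final $0$ of $f(a_j)$.
If $j\ge k$, it is the initial $1$ of $f(a_{j+1})$.
So these bits determine $k$.
We can then read off $\bm{w}$ and all $a_j$ with $j\ne k$, and $a_k=-\sum_{j\ne k}a_j$.
\end{proof}

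By Lemma \ref{lem:inj} and (\ref{eq:coset}), the rule
$$
y(\bm{a},k,\bm{w})\longmapsto\bigl(m,\,(k,a_k,\bm{w})\bigr)\qquad(\bm{a}\in S_m)
$$
is a bijection from a subset of $\{0,1\}^{n-1}$ onto $\{0,1\}^\kappa\times\Lambda$, where $\Lambda:=[N]\times G\times\{0,1\}^{L-1}$ is the set of \emph{records}.
In particular $|\Lambda|\le2^{n-1-\kappa}$, so we may identify the records with distinct sequences of $n-1-\kappa$ bits.
The rule is then an injection from a subset of $\{0,1\}^{n-1}$ into $\{0,1\}^{n-1}$.
Extend it arbitrarily to a permutation $\pi$ of $\{0,1\}^{n-1}$.

\begin{Definition}[Decoder, $\Dec_\pi$]
The channel $\Dec_\pi$ applies the unitary operator $\ket{\bm{y}}\mapsto\ket{\pi(\bm{y})}$ and discards all but the first $\kappa$ qubits.
\end{Definition}

\begin{Example}
Let $E=1$ and $N=4$, so that $f(0)=100$ and $f(1)=110$.
For the coset $\{0011,1100\}$, deleting the fifth bit gives
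\begin{align*}
100\;100\;110\;110&\ \longmapsto\ 100\;10\;110\;110,\\
110\;110\;100\;100&\ \longmapsto\ 110\;10\;100\;100.
\end{align*}
In both results, positions $3,6,9$ hold $0,1,1$, so $k=2$.
The records are $(2,0,10)$ and $(2,1,10)$.
Each of the other three cosets gives the same two records.
\end{Example}

\subsection{Error-Correctability}

\begin{Theorem}[Hagiwara \cite{H22} for $G=\mathbb{Z}_{2^E}$]\label{thm:main}
The quantum code of the family $\mathcal{X}$ in Definition \ref{def:X} corrects a single deletion.
It has length $(E+2)N$, dimension $2^{E(N-2)}$ and rate $\dfrac{1-2/N}{1+2/E}$.
Consequently, every $R$ with $0<R<1$ is exceeded by the rate of some quantum single deletion error-correcting code.
\end{Theorem}
\begin{proof}
Write the deletion position as $i=(k-1)L+r$ with $k\in[N]$ and $r\in[L]$.
The deleted qubit may be discarded after decoding instead of before.
Thus $\Dec_\pi\circ D_i$ applies the unitary operator
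$$
T_i:\ket{\bm{x}}\longmapsto\ket{\pi(d_i(\bm{x}))}\ket{x_i}
$$
and keeps the first $\kappa$ qubits.
For $\bm{x}=F(\bm{a})$ we have $d_i(\bm{x})=y(\bm{a},k,d_r(f(a_k)))$ and $x_i=f(a_k)_r$.
Summing over $\bm{a}\in S_m$ and substituting $u=a_k$ by (\ref{eq:coset}), we obtain
$$
T_iV\ket{m}=\ket{m}\otimes\Bigl(2^{-E/2}\sum_{u\in G}\ket{k,u,d_r(f(u))}\ket{f(u)_r}\Bigr).
$$
The unit vector $\ket{\eta_i}$ in parentheses does not depend on $m$.
By linearity, $T_iV\sigma V^\dagger T_i^\dagger=\sigma\otimes\ket{\eta_i}\bra{\eta_i}$ for every message $\sigma$, and the first $\kappa$ qubits are in the state $\sigma$.

The length and dimension are those of Definition \ref{def:X}.
With $G=\mathbb{Z}_{2^E}$ and $N=2^E$, the rate tends to $1$ as $E\to\infty$.
\end{proof}

\section{The Three Conditions and Homogeneous Partitions}\label{sec:general}
The proof of the main theorem is complete.
This section proves the two general criteria of \cite{H22}, and confirms that the decoder defined there also works for the code above.
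All definitions and statements in it are from \cite{H22}.

\subsection{The Three Conditions}

\begin{Definition}[Three Conditions]
For $X\subset\{0,1\}^n$, a bit $b$, $i\in[n]$ and a non-empty $I\subset[n]$, put
\begin{align*}
\Delta_{i,b}(X)&:=\{d_i(\bm{x})\mid\bm{x}\in X,\ x_i=b\},\\
X_{I,b}&:=\bigl\{\bm{y}\in\{0,1\}^{n-1}\bigm|\{j\mid\bm{y}\in\Delta_{j,b}(X)\}=I\bigr\}.
\end{align*}
The three conditions on a family $\mathcal{X}=\{X^{(m)}\}_{0\le m<M}$ are the following.
\begin{itemize}
\item[] $\mathrm{(C1)}^-$ Each ratio $\lambda_{I,b}:=|X^{(m)}_{I,b}|/|X^{(m)}|$ is independent of $m$.
\item[] $\mathrm{(C2)}^-$ $\Delta_{i,b}(X^{(m)})\cap\Delta_{j,c}(X^{(m')})=\emptyset$ for all $i,j,b,c$ and $m\ne m'$.
\item[] $\mathrm{(C3)}^-$ $\Delta_{i,0}(X^{(m)})\cap\Delta_{j,1}(X^{(m)})=\emptyset$ for all $i,j,m$.
\end{itemize}
\end{Definition}

Under these conditions, an element of $X^{(m)}_{I,b}$ determines $m$ by $\mathrm{(C2)}^-$, then $b$ by $\mathrm{(C3)}^-$, and then $I$ by definition.
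So the sets $X^{(m)}_{I,b}$ are pairwise disjoint.
Hence the projections below are mutually orthogonal, and the vectors $\ket{X^{(m)}_{I,b}}$ with $\lambda_{I,b}>0$ are orthonormal, so that the unitary operators below exist.

\begin{Definition}[Decoder, $\Dec_{\mathcal{X}}$]
For each $(I,b)$ with $\lambda_{I,b}>0$, let $P_{I,b}$ be the projection onto the span of the $\ket{\bm{y}}$ with $\bm{y}\in\bigcup_mX^{(m)}_{I,b}$.
Let $U_{I,b}$ be a unitary operator with $U_{I,b}\ket{X^{(m)}_{I,b}}=\ket{0\cdots0}\ket{m}$ for all $m$.
The decoder $\Dec_{\mathcal{X}}$ measures with the $P_{I,b}$ and the complementary projection $P_\emptyset$.
On the outcome $(I,b)$ it applies $U_{I,b}$ and keeps the last $\kappa$ qubits.
On the outcome $\emptyset$ it returns any fixed state.
\end{Definition}

The next proof is a vector form of the kind of computation carried out with density matrices in \cite{NH20b} for $M=2$.

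\begin{Theorem}\label{thm:three}
If $\mathcal{X}$ satisfies the three conditions, then $\Dec_{\mathcal{X}}\circ D_i\circ\Enc_{\mathcal{X}}(\sigma)=\sigma$ for all messages $\sigma$ and all $i\in[n]$.
\end{Theorem}
\begin{proof}
Let $A_c$ apply $\bra{c}$ to the $i$th qubit, so that $D_i(\rho)=A_0\rho A_0^\dagger+A_1\rho A_1^\dagger$.
The set $\Delta_{i,c}(X^{(m)})$ is the disjoint union of the $X^{(m)}_{I,c}$ with $i\in I$.
Therefore
$$
A_cV\ket{m}=\frac{1}{\sqrt{|X^{(m)}|}}\sum_{\bm{y}\in\Delta_{i,c}(X^{(m)})}\ket{\bm{y}}
=\sum_{I\ni i,\ \lambda_{I,c}>0}\sqrt{\lambda_{I,c}}\,\ket{X^{(m)}_{I,c}}.
$$
It follows that $P_\emptyset A_cV=0$, and that $U_{I,b}P_{I,b}A_cV$ is the map $\ket{m}\mapsto\sqrt{\lambda_{I,b}}\ket{0\cdots0}\ket{m}$ if $b=c$ and $i\in I$, and is zero otherwise.
So every outcome of positive probability gives the output $\sigma$.
\end{proof}

\subsection{Homogeneous Partitions}

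\begin{Definition}[Homogeneous]
A partition $\{X^{(m)}\}$ of a classical single deletion error-correcting code $C$ is homogeneous if all parts have the same size and, for each $(I,b)$, the number of $\bm{x}\in X^{(m)}$ having $I$ as a $b$-run is independent of $m$.
\end{Definition}

The second requirement is called BRS stability in \cite{H22}.

\begin{Theorem}\label{thm:hom}
A homogeneous partition satisfies the three conditions.
\end{Theorem}
\begin{proof}
A sequence $\bm{y}$ obtained from $C$ by a deletion comes from a unique $\bm{x}\in C$.
For $i<j$, we have $d_i(\bm{x})=d_j(\bm{x})$ exactly when $x_i=x_{i+1}=\dots=x_j$.
So the positions whose deletion gives $\bm{y}$ form exactly one run of $\bm{x}$.
Thus $\bm{y}$ determines the part containing $\bm{x}$ and the deleted bit, which gives $\mathrm{(C2)}^-$ and $\mathrm{(C3)}^-$.
Moreover, $\bm{y}\mapsto\bm{x}$ is a bijection from $X^{(m)}_{I,b}$ to the set of $\bm{x}\in X^{(m)}$ having $I$ as a $b$-run.
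This gives $\mathrm{(C1)}^-$.
\end{proof}

\begin{Corollary}
The family $\mathcal{X}$ of Definition \ref{def:X} is a homogeneous partition of $F(S)$.
Hence Theorem \ref{thm:main} also holds with the decoder $\Dec_{\mathcal{X}}$.
\end{Corollary}
\begin{proof}
By Lemma \ref{lem:inj}, $F(S)$ is a classical single deletion error-correcting code.
Every part has $2^E$ elements.
Since blocks begin with $1$ and end with $0$, each run of $F(\bm{a})$ lies within one block, and the runs in the $k$th block depend only on $a_k$.
By (\ref{eq:coset}), the number of occurrences of each $b$-run in $X^{(m)}$ is independent of $m$.
Now apply Theorems \ref{thm:hom} and \ref{thm:three}.
\end{proof}

\section{Concluding Remarks}
We have shown the following.
\begin{itemize}
\item The main theorem of \cite{H22} follows from two facts about finite sets: a damaged sequence determines the original sequence and the damaged block (Lemma \ref{lem:inj}), and each block takes every value once in every coset (equation (\ref{eq:coset})).
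\item The code is decoded by one permutation of the computational basis, with no auxiliary qubits.
\item The three conditions and homogeneous partitions are not needed for this theorem, and each of the two criteria has a proof of one paragraph.
\end{itemize}

This paper treats single deletions only and does not optimize the redundancy.
For $G=(\mathbb{Z}_2)^E$ and even $N=E$, the code has $n-\kappa=4N<4\sqrt{n}$ redundant qubits, while about $\log_2n$ redundant bits suffice classically \cite{L66}.
We close with a question.
\begin{enumerate}
\item[Q:] Is there an explicit quantum single deletion error-correcting code with $O(\log n)$ redundant qubits that is decoded by a permutation of the computational basis?
\end{enumerate}

\end{document}
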